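# Mastermind in linearly many guesses, by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinsson and Su proved that black-peg Mastermind with $n$ positions and $n$ colours can be won with $O(n)$ guesses, with high probability and in polynomial time. We give a self-contained proof that consists of one short induction. The resulting strategy is deterministic.

## 1. Introduction

In *black-peg Mastermind* there is a hidden codeword $c\in[k]^n$, where $[k]=\{1,\dots,k\}$. A *guess* is a word $g\in[k]^n$, and it is answered with its *score* $|\{i: g_i=c_i\}|$. Guesses may depend on earlier scores. The game is won when $c$ is guessed.

**Theorem.** *There is a deterministic algorithm, running in time polynomial in $n$ and $k$, that wins black-peg Mastermind with at most $k+193n$ guesses on every codeword. In particular, $O(n)$ guesses suffice when $k=n$.*

For $k=n$ this is optimal up to a constant factor, since there are $n^n$ codewords and only $n+1$ possible scores.

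### Previous results

For $k=n$, Chvátal [2] proved the bound $O(n\log n)$. Doerr, Doerr, Spöhel and Thomas [3] improved it to $O(n\log\log n)$. I know of two proofs of a linear bound.

- **Martinsson and Su** [5, Theorem 1.1] gave a randomized polynomial-time algorithm that uses $O(n)$ guesses with high probability. A randomized reduction, based on an argument of Steger, first makes the codeword a permutation. That case is treated as a token game on a tree. It is solved by two recursive procedures, *Preprocess* and *Solve*, each with its own recurrence.
- **Martinsson** [4] gave an efficient deterministic algorithm through a general theory of query games and reductions. A first master theorem, for queries with answers in $\{0,1\}$, simplifies the case of permutation codewords. Arbitrary codewords then need either the randomized reduction of [5] or a second, harder master theorem for weighted bounded queries.

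### What is new

The contribution is the proof. The deterministic bound $O(n+k)$ is already in [4], and our constant is larger than that of the randomized algorithm in [5].

The proof has one lemma, one recursive procedure and one decoding rule. It uses no probability, no reduction to permutations, no recursive preprocessing and no master theorem. These are avoided by strengthening the induction hypothesis in two ways.

1. **We solve a stream of instances.** Each instance is split while earlier ones are being solved, so there is no need for separate preparing and solving procedures.
2. **The $t$-th answer is divisible by every power of two that divides $t$.** A count of any size can then be read off as a remainder, so repeated colours need no separate treatment.

Several ingredients are borrowed. Recovering three numbers from a sum and a difference goes back to the coin-weighing scheme of Cantor and Mills [1]. Martinsson and Su [5] used it to split one part of the board while solving two others, and the blank word and signed queries below also come from their paper. Splitting the board into blocks by counting colours appears in [3, 4]. As I recall, answers with residues known in advance also play a role in the treatment of bounded queries in [4], and I claim no priority for that idea by itself.

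## 2. The proof

Assume $k\ge2$, since $k=1$ is trivial. The *census* of a set of positions records how many times each colour occurs in $c$ on that set.

### 2.1 Queries

First guess the $k$ constant words. This gives the census of $[n]$.

Next, for each $i$, guess the all-1 word with its $i$-th letter changed to 2. The change lowers the score exactly when $c_i=1$. Put $z_i=2$ in that case and $z_i=1$ otherwise. The *blank word* $z$ then differs from $c$ in every position.

A *query* is an expression
$$
e+\sum_{i\in S}\varepsilon_i\,\mathbf 1[c_i=x_i],
\qquad e\in\mathbb Z,\quad S\subseteq[n],\quad \varepsilon_i=\pm1,\quad x_i\in[k].
$$
It *involves* the positions in $S$, and its *answer* is its value. Sums and differences of queries that involve disjoint sets of positions are again queries.

Any query can be answered with two guesses. Let $g^+$ be the word obtained from $z$ by writing $x_i$ wherever $\varepsilon_i=+1$, and define $g^-$ in the same way for $\varepsilon_i=-1$. The answer is $e+\operatorname{score}(g^+)-\operatorname{score}(g^-)$.

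### 2.2 The induction

A *machine* is a deterministic procedure that, in each step $t=1,2,\dots$, asks one query and is told the answer. Let $p(t)$ be the largest power of two that divides $t$.

**Lemma.** *For each $s\in\{1,4,16,\dots\}$ there is a machine $M_s$ with the following property. Divide time into periods of $8s$ steps. Suppose that at the start of each period the machine receives a block together with its census. Here a block is a set of at most $s$ positions, possibly empty, that is disjoint from all earlier blocks. Then:*

- *(a) every query involves only positions already received;*
- *(b) the answer in step $t$ is divisible by $p(t)$;*
- *(c) within three periods of receiving a block, the machine knows $c$ on that block.*

**Proof.** The census of a single position gives its colour, so $M_1$ can always ask the query $0$.

For $s\ge4$, the machine $M_s$ simulates two copies $A$ and $B$ of $M_{s/4}$ at half speed. Call steps $2t-1$ and $2t$ of $M_s$ *round $t$*. In round $t$, each copy makes its own step $t$. A period of $M_s$ has $4s$ rounds and a period of a copy has $2s$ rounds.

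**The schedule.** During the period in which a block $I$ arrives, $M_s$ cuts it into four *quarters* of size at most $s/4$ and finds their censuses, as described below. At the start of the next period it hands one quarter to $A$ and one to $B$. Halfway through that period it hands them the other two. During the very first period, the copies receive empty blocks.

Thus each copy receives one block at the start of each of its own periods, as the lemma requires.

**One round.** Consider round $t$, and assume that the copies have so far been given correct answers and censuses. Let $\alpha$ and $\beta$ be the queries that $A$ and $B$ now wish to ask, and let $a$ and $b$ be their answers. By (b) for the copies, $p(t)$ divides both $a$ and $b$.

Let $\rho$ be any query that involves only the newest block $I$ and whose answer $r$ is known to satisfy
$$0\le r<p(t).$$
The choice $\rho=0$ is always allowed. By (a) for the copies, $\alpha$ and $\beta$ involve disjoint parts of earlier blocks. So $\alpha,\beta,\rho$ involve pairwise disjoint sets, and $M_s$ can proceed as follows.

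- **Step $2t-1$: ask $\alpha-\beta+\rho$.** The remainder of the answer modulo $p(t)$ is $r$. This reveals $r$, and hence also $d=a-b$.
- **Step $2t$: ask $\alpha+\beta+d$.** The answer is $2a$. This reveals $a$ and $b=a-d$, which are passed to the copies.

The first answer is divisible by $p(2t-1)=1$, and the second by $2p(t)=p(2t)$. This proves (b). Both queries involve only positions already received, which proves (a).

**Finding the censuses.** We now choose the queries $\rho$. Let $J'\subseteq J\subseteq I$, where the census of $J$ is known. For each colour $x$ that occurs $m\ge1$ times in $J$, set aside $2m$ consecutive rounds.

There is a power of two in the interval $(m,2m]$, and it divides the number $t$ of one of these rounds. In that round $p(t)>m$, so we may take
$$\rho=\sum_{i\in J'}\mathbf 1[c_i=x],$$
whose answer lies between $0$ and $m$. In all other rounds take $\rho=0$. The multiplicities $m$ sum to $|J|$. So after $2|J|$ rounds we know the census of $J'$, and by subtraction that of $J\setminus J'$.

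Use this to split $I$ into two sets of size at most $s/2$, and then to split each of these into two sets of size at most $s/4$. This takes at most $2s+s+s=4s$ rounds, so it fits in one period.

**The delay.** All four quarters of $I$ are handed over within $3/2$ periods of its arrival. By (c) for the copies, each is solved within a further three periods of the copy, which is $3/2$ periods of $M_s$. This proves (c). ∎

### 2.3 Proof of the theorem

Let $s$ be the least power of four with $s\ge n$, so that $s<4n$. Make the $k+n$ guesses of Section 2.1. Give $M_s$ the block $[n]$ with its census, followed by empty blocks. By (c), it knows $c$ after $24s$ queries. Then guess $c$. The total number of guesses is at most
$$k+n+48s+1\le k+193n.$$

It remains to bound the running time. At recursion depth $j\le\log_4 s$ there are $2^j$ machines, each making $24s/2^j$ steps. This is $O(s\log(2s))$ steps in all, and each takes $O(n+k)$ arithmetic operations.

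The numbers stay small. By induction, every answer in $M_s$ has absolute value at most $2s$, because $|a-b+r|\le s/2+s/2+s$ and $|2a|\le s$. The constant term of a query differs from its answer by at most $n$. Hence the running time is polynomial. ∎

**Remark (why quarters).** At depth $j$ there are $2^j$ machines running at speed $2^{-j}$, so every depth handles positions at the same rate, and the depths work concurrently. A block at depth $j$ has size at most $s/4^j$, so it stays there for $O(2^j\cdot s/4^j)=O(s/2^j)$ steps of the top machine. These delays sum to $O(s)$. With halves in place of quarters, every depth would add a delay of order $s$, and we would obtain only $O(n\log n)$.

## 3. Other numbers of colours

The proof of the theorem is complete and used no outside results. For completeness, we repeat how [5] deduces the query complexity for all $n,k\ge2$.

Let $\operatorname{bmm}(n,k)$ be the least worst-case expected number of guesses of a randomized strategy. Let $\operatorname{bwmm}(n,k)$ be the same quantity with white pegs, that is, when the player is also told the best score of any rearrangement of the guess. We use two published results.

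- If $2\le k\le\sqrt n$, then $\operatorname{bmm}(n,k)=O(n\log k/\log n)$ [2].
- If $k\ge n$, then $\operatorname{bwmm}(n,k)=\Theta(\operatorname{bmm}(n,n)+k/n)$ [3, Theorem 4].

**Corollary** ([5, Theorem 1.2]). *With $L=n\log k/\log n$, we have $\operatorname{bmm}(n,k)=\Theta(L+k)$ and $\operatorname{bwmm}(n,k)=\Theta(L+k/n)$.*

**Proof.** There are $k^n$ codewords and at most $(n+1)^2$ possible replies to a guess, so both quantities are $\Omega(L)$. With black pegs alone, a guess tests only one value of $c_1$ even if $c_2,\dots,c_n$ are known. Taking $c_1$ uniformly at random gives $\operatorname{bmm}(n,k)=\Omega(k)$.

The bound $\operatorname{bmm}(n,k)=O(L+k)$ follows from [2] if $k\le\sqrt n$. Otherwise $n\le2L$, and it follows from our theorem.

For $k\le n$ we have $k=O(L)$, so ignoring the white pegs gives $\operatorname{bwmm}(n,k)=\Theta(L)=\Theta(L+k/n)$. For $k\ge n$, the result of [3] gives $\operatorname{bwmm}(n,k)=\Theta(n+k/n)$. This equals $\Theta(L+k/n)$, since $n\le L\le3n$ when $n\le k\le n^3$, and $n\le L=O(k/n)$ when $k>n^3$. ∎
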